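# The sharp tail condition for well-posedness of nonlocal-interaction equations on nonconvex domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carrillo, Slepčev and Wu proved well-posedness of the nonlocal-interaction equation on a uniformly prox-regular set when the set is convex or the initial measure has compact support. Zhang extended this to exponentially decaying data. We prove existence for every initial measure $\mu_0$ with finite second moment, and uniqueness whenever
$$\int_1^\infty r^{-2}\log \mu_0(|x|>r)\,dr=-\infty .$$
This condition is sharp. On the plane with a periodic row of discs removed, with quadratic attraction, a datum carried by the line of centres has a unique solution if and only if the condition holds. Uniqueness also fails for smooth densities with all moments finite.

## 1. Introduction and results

Let $\Omega\subset\mathbb R^d$ be closed and nonempty. We study
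$$
\partial_t\mu_t+\operatorname{div}\big(\mu_t\,P_xF[\mu_t]\big)=0,\qquad F[\mu](x)=-\nabla V(x)-\int\nabla W(x-y)\,d\mu(y), \tag{1}
$$
where $P_x$ is the projection onto the tangent cone of $\Omega$ at $x$. The unknown lies in $\mathcal P_2(\Omega)$, the space of probability measures on $\Omega$ with finite second moment, with the quadratic Wasserstein distance $d_W$.

### Previous results

Carrillo, Slepčev and Wu [CSW] considered uniformly prox-regular sets and semiconvex $C^1$ potentials whose gradients grow at most linearly. They proved existence, uniqueness and stability in three cases: $\Omega$ bounded, $\Omega$ convex, or $\mu_0$ compactly supported. They left open the case of general data on unbounded nonconvex domains.

The strongest result I know in that case is due to Zhang [Z], who also allows moving domains. For prox-regular domains with $C^1$ boundary, he proves existence, uniqueness and short-time Hölder stability for exponentially decaying data. His examples show that Lipschitz stability can fail, and that the Hölder estimate can fail with slower decay. Failure of these estimates does not decide existence or uniqueness.

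Related work treats compact sets of positive reach [PS], bounded nonlocal velocities on moving prox-regular sets [MP], and potentials with a Lipschitz singularity at the origin on $\mathbb R^d$ [CDFLS]. Exponential moments are also the usual hypothesis for mean-field equations with locally Lipschitz coefficients [BCC, E]. Scheutzow [S] showed that local Lipschitz continuity alone does not give uniqueness for general equations of that type.

### Setting

For $x\in\Omega$ let
$$N(x)=\{n:\ \langle n,y-x\rangle\le o(|y-x|)\text{ as }\Omega\ni y\to x\}.$$
This is a closed convex cone. Let $\operatorname{Tan}(x)$ be its polar cone and $P_x$ the projection onto $\operatorname{Tan}(x)$.

The set $\Omega$ is *regular* (in Clarke's sense) if the graph of $N$ is closed. Then $\operatorname{Tan}(x)$ is the Clarke tangent cone [RW, Ch. 6]. The set is *$\eta$-prox-regular* if
$$\langle n,y-x\rangle\le \frac{|n|}{2\eta}|y-x|^2\qquad (x,y\in\Omega,\ n\in N(x)). \tag{2}$$
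This is the notion used in [CSW]. Prox-regular sets and closed domains with $C^1$ boundary are regular.

We always assume:

**(H)** $V\in C^1(\mathbb R^d)$. The potential $W\in C(\mathbb R^d)\cap C^1(\mathbb R^d\setminus\{0\})$ is even, and we set $\nabla W(0)=0$. Moreover $|\nabla V(x)|+|\nabla W(x)|\le A(1+|x|)$.

For uniqueness we use semiconvexity:

**(S)** For some $\ell_V\in\mathbb R$ and $\ell_W\ge0$, the function $V+\frac{\ell_V}2|x|^2$ is convex on $\operatorname{conv}\Omega$, and $W+\frac{\ell_W}2|x|^2$ is convex on $\operatorname{conv}(\Omega-\Omega)$. We put $\ell=\ell_V+\ell_W$.

These hypotheses allow $W=|x|$ and $W=1-e^{-|x|}$, which are excluded in [CSW, Z].

A *solution* is a curve $\mu\in C([0,\infty);\mathcal P_2(\Omega))$ satisfying (1) in distributions on $(0,\infty)\times\mathbb R^d$. By (5) below, solutions are locally Lipschitz in $d_W$, so they are the weak measure solutions of [CSW]. The energy is
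$$\mathcal E(\mu)=\int V\,d\mu+\tfrac12\iint W(x-y)\,d\mu\,d\mu .$$

### New results

**Theorem 1 (existence).** *Let $\Omega$ be regular. Every $\mu_0\in\mathcal P_2(\Omega)$ is the initial value of a solution. Every solution satisfies*
$$\mathcal E(\mu_s)=\mathcal E(\mu_t)+\int_s^t\!\!\int|P_xF[\mu_r]|^2\,d\mu_r\,dr\qquad(0\le s\le t). \tag{3}$$
*If $\mu^j$ are solutions and $\mu^j_0\to\mu_0$ in $d_W$, then a subsequence converges in $d_W$, locally uniformly in time, to a solution starting from $\mu_0$.*

Thus existence needs no decay beyond the second moment, no semiconvexity and no prox-regularity.

Write $\tau(r)=\mu_0(|x|>r)$. With the convention $\log(1/0)=\infty$, the tail condition is
$$\int_1^\infty \log\frac1{\tau(r)}\,\frac{dr}{r^2}=\infty. \tag{B}$$
The same logarithmic integral appears in Beurling's gap theorem [K, Ch. VII].

**Theorem 2 (uniqueness).** *Let $\Omega$ be $\eta$-prox-regular and assume (S). If $\mu_0\in\mathcal P_2(\Omega)$ satisfies (B), there is exactly one solution $\mu$ starting from $\mu_0$. Any solutions whose initial values converge to $\mu_0$ in $d_W$ converge to $\mu$, locally uniformly in time. The data satisfying (B) form a dense $G_\delta$ subset of $\mathcal P_2(\Omega)$.*

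Condition (B) allows the subexponential tail $e^{-r/\log r}$. It does not even force a moment of order greater than two. For example, put mass proportional to $(kr_k)^{-2}$ at radius $r_k$, where $r_1=1$ and $r_{k+1}=e^{r_k}$. For large $k$, each interval $[r_k,2r_k]$ contributes at least $1/2$ to (B).

For the converse, let
$$\Omega_*=\mathbb R^2\setminus\bigcup_{k\in\mathbb Z}B\big((4k+2,0),1\big),$$
where the discs are open. This set is connected, smoothly bounded and $1$-prox-regular.

**Theorem 3 (sharpness).** *Let $\Omega=\Omega_*$, $V=0$ and $W=|x|^2/2$.*

*(a) Let $\mu_0\in\mathcal P_2(\Omega_*)$ be concentrated on $\mathbb R\times\{0\}$. The solution starting from $\mu_0$ is unique if and only if (B) holds.*

*(b) Let $\theta:[1,\infty)\to(0,1]$ be nonincreasing with $\int_1^\infty r^{-2}\log(1/\theta(r))\,dr<\infty$. There is a datum with a $C^\infty$ density, all moments finite and $\tau\le\theta$, from which at least two solutions start.*

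*(c) For the same $\theta$, there is a stationary state with $\tau\le\theta$ from which a continuum of solutions start.*

*For each datum with non-uniqueness in (a)–(c), there are finitely supported data converging to it whose solutions do not converge.*

So a nonincreasing tail bound $\tau\le\theta$ guarantees uniqueness on all prox-regular domains exactly when $\theta$ satisfies (B). For example, $\exp(-r/(\log r)^a)$ suffices precisely for $a\le1$. The energy identity cannot restore uniqueness, since all solutions satisfy (3). They are also all gradient flows (Proposition 7).

On particular domains (B) need not be necessary. Theorem 6 gives a criterion adapted to the domain and the potentials. Proposition 7 gives quantitative stability.

## 2. Existence

By Moreau's decomposition, $v=P_xf$ if and only if
$$v\in\operatorname{Tan}(x),\qquad f-v\in N(x),\qquad \langle v,f-v\rangle=0. \tag{4}$$
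In particular $|v|\le|f|$ and $|f-v|\le|f|$. Since $N$ has closed graph, $(x,f)\mapsto P_xf$ is Borel.

We use the **superposition principle** [AGS, Thm. 8.2.1]. Suppose a narrowly continuous curve of probability measures solves $\partial_t\mu+\operatorname{div}(v\mu)=0$ on $[0,T]$, with $v$ Borel and $v\in L^2(d\mu_t\,dt)$. Then there is a random absolutely continuous curve $X$ such that $X_t$ has law $\mu_t$ for every $t$ and, almost surely, $\dot X_t=v_t(X_t)$ for a.e. $t$. We call $X$ a *lift*.

The next lemma is a measure version of the equivalence between projected equations and normal-cone inclusions [C; CSW, §2].

**Lemma 4.** *Let $\mu\in C([0,T];\mathcal P_2(\Omega))$ solve the continuity equation with velocity $v_t=F[\mu_t]-n_t$, where $n\in L^2(d\mu_t\,dt)$ and $n_t(x)\in N(x)$. Then $v_t=P_xF[\mu_t]$ almost everywhere.*

*Proof.* Almost surely a lift lies in $\Omega$ at all rational times, hence at all times. At an interior time of differentiability, apply the definition of $N(X_t)$ to $y=X_{t\pm h}$. This gives $\dot X_t\perp N(X_t)$. By (4), $\dot X_t=P_{X_t}F[\mu_t](X_t)$ for a.e. $t$. Fubini's theorem finishes the proof. ∎

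A lift of a solution satisfies
$$\dot X_t=F[\mu_t](X_t)-n^X_t,\qquad n^X_t\in N(X_t),$$
and both $|\dot X_t|$ and $|n_t^X|$ are at most
$$|F[\mu_t](X_t)|\le A\big(2+2|X_t|+\mathbb E|X_t|\big).$$
Apply Gronwall's inequality first to $\mathbb E|X_t|$ and then along each path. This gives
$$1+|X_t|+|\dot X_t|+|n_t^X|\le C(1+|X_0|)\qquad\text{a.e. on }[0,T], \tag{5}$$
where $C$ depends only on $A$, $T$ and an upper bound for $\mathbb E|X_0|$.

**Lemma 5.** *Let $\Omega$ be regular. Let $X^j$ be random absolutely continuous curves on $[0,T]$ with laws $\mu^j_t$, and suppose $\mu_0^j\to\mu_0$ in $\mathcal P_2(\Omega)$. Let $\sigma_j,\sigma_j':[0,T]\to[0,T]$ be Borel maps converging uniformly to the identity. Suppose that $X^j_{\sigma_j'(t)}\in\Omega$ and*
$$\dot X^j_t=F[\mu^j_{\sigma_j(t)}](X^j_{\sigma_j(t)})-n^j_t,\qquad n^j_t\in N(X^j_{\sigma'_j(t)}),$$
*and that $(X^j,n^j)$ satisfies (5) uniformly in $j$. Then a subsequence of $\mu^j$ converges in $C([0,T];\mathcal P_2(\mathbb R^d))$ to a solution on $[0,T]$ starting from $\mu_0$.*

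*Proof.* The variables $|X^j_0|^2$ are uniformly integrable. By (5), the measures $\mu_t^j$ lie in a compact subset of $\mathcal P_2(\mathbb R^d)$ and are uniformly Lipschitz in $t$. By Arzelà–Ascoli, a subsequence converges uniformly to a curve $\mu$. The measures $\mu^j_{\sigma_j(t)}$ and $\mu^j_{\sigma'_j(t)}$ also converge to $\mu_t$. In particular $\mu_t(\Omega)=1$.

*The normal term.* Define measures $\Theta_j$ on $[0,T]\times\mathbb R^d\times\mathbb R^d$ by
$$\int\psi\,d\Theta_j=\int_0^T\mathbb E\,\psi\big(t,X^j_{\sigma_j'(t)},n^j_t\big)\,dt.$$
Their second moments are bounded. A subsequence therefore converges to a measure $\Theta$ against all continuous functions of at most linear growth. The $(t,x)$-marginal of $\Theta$ is $d\mu_t\,dt$, and $\Theta$ is concentrated on the closed set $\{n\in N(x)\}$.

Let $\bar n_t(x)$ be the conditional mean of $n$ given $(t,x)$. It belongs to $L^2(d\mu_t\,dt)$ by Jensen's inequality. It lies in $N(x)$ because $N(x)$ is closed and convex.

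*The force term.* We symmetrize, as in [CDFLS]. For a bounded continuous vector field $\zeta$,
$$\int\zeta\cdot F[\nu]\,d\nu=-\int\zeta\cdot\nabla V\,d\nu-\frac12\iint(\zeta(x)-\zeta(y))\cdot\nabla W(x-y)\,d\nu\,d\nu .$$
Both integrands on the right are continuous, including on the diagonal, and have at most linear growth. So this expression is continuous in $\nu\in\mathcal P_2(\mathbb R^d)$.

*The limit.* For $\varphi\in C_c^\infty((0,T)\times\mathbb R^d)$,
$$\int_0^T\mathbb E\big[\partial_t\varphi(t,X^j_t)+\nabla\varphi(t,X_t^j)\cdot\dot X^j_t\big]\,dt=0.$$
Inside $\nabla\varphi$, replace $X^j_t$ by $X^j_{\sigma_j(t)}$ in the force term and by $X^j_{\sigma'_j(t)}$ in the normal term. By (5), the error is $o(1)\,\mathbb E(1+|X_0^j|)^2$. Passing to the limit gives the continuity equation with velocity $F[\mu_t]-\bar n_t$. Now apply Lemma 4. ∎

**Proof of Theorem 1.** The compactness assertion follows from Lemma 5 with $\sigma_j=\sigma_j'=\mathrm{id}$ and a diagonal argument in $T\in\mathbb N$.

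For existence we use Moreau's catching-up scheme; see [DMS, MP, PS] for related schemes for measures. Let $\Pi:\mathbb R^d\to\Omega$ be a Borel choice of nearest point, and let $\xi_0$ have law $\mu_0$. For fixed $j$, set
$$f_k=F[\operatorname{law}\xi_k](\xi_k),\qquad z_k=\xi_k+f_k/j,\qquad \xi_{k+1}=\Pi z_k,\qquad n_k=j(z_k-\xi_{k+1}).$$
The nearest-point property gives $n_k\in N(\xi_{k+1})$ and $|n_k|\le|f_k|$.

Let $X^j$ interpolate the values $X^j_{k/j}=\xi_k$ linearly. Its velocity on the $k$-th interval is $f_k-n_k$. The discrete Gronwall inequality, applied first to $\mathbb E|\xi_k|$ and then pathwise, gives (5). Lemma 5 applies with $\sigma_j(t)=\lfloor jt\rfloor/j$ and $\sigma'_j(t)=\lceil jt\rceil/j$. A diagonal argument gives a global solution.

To prove (3), take independent lifts $X,X'$ of a solution and put $D=X-X'$. Since $W$ is locally Lipschitz, $W(D_t)$ is absolutely continuous. Its derivative equals $\nabla W(D_t)\cdot\dot D_t$ almost everywhere, because on $\{t:D_t=0\}$ both expressions vanish almost everywhere. By (5) we may differentiate $\mathcal E(\mu_t)=\mathbb E[V(X_t)+\frac12W(D_t)]$ under the expectation. Symmetry and (4) give
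$$\frac d{dt}\mathcal E(\mu_t)=-\mathbb E\langle F[\mu_t](X_t),\dot X_t\rangle=-\mathbb E|\dot X_t|^2 .\qquad∎$$

## 3. Uniqueness

We prove a more general criterion. Put
$$\Omega_r=\Omega\cap\{|x|\le r\},\qquad G(s)=1+\sup_{|z|\le2s}\big(|\nabla V(z)|+|\nabla W(z)|\big).$$

**Theorem 6.** *Let $\Omega$ be regular. Suppose $\kappa:[1,\infty)\to[1,\infty)$ is nondecreasing and*
$$
\begin{aligned}
\langle\nabla V(x)-\nabla V(y),x-y\rangle&\ge-\kappa(r)|x-y|^2,\\
\langle\nabla W(z)-\nabla W(w),z-w\rangle&\ge-\kappa(r)|z-w|^2,\\
G(|x|)\,\langle n,y-x\rangle&\le\kappa(r)\,|n|\,|y-x|^2
\end{aligned}\tag{6}
$$
*for all $r\ge1$, $x,y\in\Omega_r$, $z,w\in\Omega_r-\Omega_r$ and $n\in N(x)$. Put $\phi_k=\log(1/\tau(2^k))$. The solution starting from $\mu_0$ is unique if $\mu_0$ has compact support, or if*
$$\sum_{k\ge1}\frac{\phi_k-\phi_{k-1}}{\kappa(L2^k)}=\infty\qquad\text{for every }L\ge1. \tag{7}$$

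*Proof.* Let $\mu,\nu$ be two solutions and fix $T$. By disintegrating their lifts with respect to the initial point, we can realize lifts $X,Y$ on one probability space with any prescribed coupling of $X_0$ and $Y_0$. Let $(X',Y')$ be an independent copy of $(X,Y)$. Put
$$Z=X-Y,\qquad Z'=X'-Y',\qquad D=\nabla W(X-X')-\nabla W(Y-Y').$$
Writing $\mathbb E'$ for the expectation over the copy, we have
$$\frac12\frac d{dt}|Z|^2=-\langle\nabla V(X)-\nabla V(Y),Z\rangle-\mathbb E'\langle D,Z\rangle+\langle n^X,Y-X\rangle+\langle n^Y,X-Y\rangle. \tag{8}$$

Now suppose $\nu_0=\mu_0$ and take $X_0=Y_0$. Set
$$R=1+|X_0|,\qquad E_k=\{|X_0|\le2^k\},\qquad u_k(t)=\mathbb E\big[1_{E_k}|Z_t|^2\big],\qquad \delta_k=\tau(2^k)^{1/2}.$$
Let $R'$ and $E_k'$ be the corresponding objects for the copy. Constants below do not depend on $k$.

*Step 1: a localized differential inequality.* By (5), there is $L\ge1$ such that $X_t,Y_t\in\Omega_{L2^k}$ on $E_k$ for $t\le T$. Write $\kappa_k=\kappa(L2^k)$.

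Splitting the convolution into $|y|\le|x|$ and $|y|>|x|$ shows that $|F[\mu_t](x)|+|F[\nu_t](x)|\le CG(|x|)$. By (6), the first, third and fourth terms of (8) are therefore at most $C\kappa_k|Z|^2$ on $E_k$.

The vector $D$ changes sign when the two copies are exchanged. Hence
$$
\begin{aligned}
-\mathbb E\big[1_{E_k}1_{E_k'}\langle D,Z\rangle\big]&=-\tfrac12\mathbb E\big[1_{E_k}1_{E_k'}\langle D,Z-Z'\rangle\big]\\
&\le\tfrac12\kappa_k\,\mathbb E\big[1_{E_k}1_{E_k'}|Z-Z'|^2\big]\le\kappa_ku_k .
\end{aligned}
$$
For the rest of the interaction, (5) gives $|D||Z|\le C(R+R')R$. Independence and the Cauchy–Schwarz inequality yield
$$\mathbb E\big[1_{(E'_k)^c}|D||Z|\big]\le C\big(\delta_k^2\,\mathbb ER^2+\delta_k\,\mathbb ER\,(\mathbb ER^2)^{1/2}\big)\le C\delta_k.$$
Altogether,
$$\dot u_k\le K_k(u_k+\delta_k),\qquad u_k(0)=0,\qquad K_k=C\kappa_k. \tag{9}$$
If $\mu_0$ has compact support, then $\delta_k=0$ for large $k$, and (9) gives $Z=0$. So assume that every $\delta_k$ is positive.

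*Step 2: iteration from infinity.* Suppose $u_k\le\delta_k$ on $[0,s]$. For $s\le t\le T$, (9) gives
$$u_k(t)\le(2e^{K_k(t-s)}-1)\delta_k\le e^{2K_k(t-s)}\delta_k.$$
Since $u_{k-1}\le u_k$, it follows that
$$u_{k-1}\le\delta_{k-1}\quad\text{on }[0,\min\{T,s+\Delta_k\}],\qquad\Delta_k=\frac{\phi_k-\phi_{k-1}}{4K_k}.$$

Fix $k$. By (7), there is $m>k$ with $\Delta_{k+1}+\dots+\Delta_m\ge T$. Start from $u_m(0)=0\le\delta_m$ and iterate down to $k$. This gives $u_k\le\delta_k$ on all of $[0,T]$. Letting $k\to\infty$, monotone convergence gives $\mathbb E|Z_t|^2=0$. ∎

**Proof of Theorem 2.** The convex function $\widetilde W=W+\frac{\ell_W}2|x|^2$ satisfies
$$\widetilde W(w)\ge\widetilde W(z)+\langle\nabla\widetilde W(z),w-z\rangle\qquad(z,w\in\Omega-\Omega). \tag{10}$$
This includes $z=0$, since an even convex function is minimal there. The analogous inequality holds for $V$. Together with (2) and (H), these give (6) with $\kappa(r)=Cr$.

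We may assume that $\mu_0$ has unbounded support. By Tonelli's theorem,
$$\sum_{k\ge1}2^{-k}(\phi_k-\phi_0)=2\sum_{k\ge1}2^{-k}(\phi_k-\phi_{k-1}).$$
Since $\tau$ is monotone, the left side diverges exactly when (B) holds. Theorem 6 gives uniqueness. Continuous dependence follows from uniqueness and the compactness in Theorem 1.

The integral in (B) is unchanged if $\tau(r)$ is replaced by $\mu_0(|x|\ge r)$. By the portmanteau theorem and Fatou's lemma, it is a lower semicontinuous function of $\mu_0$. The set where it is infinite is therefore a $G_\delta$. This set contains the compactly supported measures, so it is dense. ∎

Theorem 6 has two further consequences for prox-regular $\Omega$ under (S).

* If $|\nabla V|+|\nabla W|\le C(1+|x|^\alpha)$ with $0<\alpha<1$, one can take $\kappa(r)=Cr^\alpha$. It then suffices that $\int_1^\infty r^{-1-\alpha}\log(1/\tau(r))\,dr=\infty$.
* If $\Omega$ is convex, or $\partial\Omega$ is compact, or $V$ and $W$ are Lipschitz, one can take $\kappa$ constant. Since $\phi_k\to\infty$, uniqueness then holds for all data in $\mathcal P_2(\Omega)$. This covers exterior domains.

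## 4. Stability and gradient-flow structure

**Proposition 7.** *Let $\Omega$ be $\eta$-prox-regular, assume (S), and let $\mu,\nu$ be solutions.*

*(a) If $M=\sup_\Omega|\nabla V|+\sup_{\Omega-\Omega}|\nabla W|$ is finite, then*
$$d_W(\mu_t,\nu_t)\le e^{(\ell+M/\eta)t}\,d_W(\mu_0,\nu_0).$$

*(b) In general, put $\tau_2(r)=\int_{|x|>r}|x|^2d\mu_0$ and $\omega(s)=\inf_{r\ge1}(rs+\tau_2(r))$. For $t\le T$,*
$$\int_{d_W^2(\mu_0,\nu_0)}^{d_W^2(\mu_t,\nu_t)}\frac{ds}{\omega(s)}\le Ct,$$
*where $C$ depends only on $T,A,\ell,\eta$ and bounds for the first moments of $\mu_0,\nu_0$. If $\mu_0$ satisfies (B) and has a finite moment of some order greater than two, then $\int_0^1ds/\omega(s)=\infty$.*

*(c) Every solution is a gradient flow of $\mathcal E$ in the sense of [CSW]. That is, for a.e. $t$, the field $v_t=P_xF[\mu_t]$ satisfies $-v_t\in\partial\mathcal E(\mu_t)$, and $\|v_t\|_{L^2(\mu_t)}$ equals the metric derivative $|\mu'|(t)$.*

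Part (a) extends the main estimate of [CSW], with the same constant, to potentials that are not $C^1$ at the origin. Part (b) uses the truncation and Osgood method of [BCC, E], and involves the tail of only one datum.

*Proof.* Couple $X_0,Y_0$ optimally and put $u=\mathbb E|Z|^2$. Then $u(t)\ge d_W^2(\mu_t,\nu_t)$, with equality at $t=0$. Symmetrizing (8) and using (2) gives
$$\tfrac12\dot u\le\ell u+\mathbb E\Big[(|n^X|+|n^Y|)\min\Big\{\frac{|Z|^2}{2\eta},|Z|\Big\}\Big]. \tag{11}$$

(a) Use $|n^X|,|n^Y|\le M$ and Gronwall's inequality.

(b) We have $|n^X|+|n^Y|\le C(1+|X_t|+|Y_t|)\le C(1+|X_0|+|Z|)$. For every $r\ge1$, the integrand in (11) is therefore at most
$$C\big(r|Z|^2+|X_0|^21_{\{|X_0|>r\}}\big).$$
Hence $\dot u\le C\omega(u)$, and integration gives the estimate.

For the last assertion, let $r(s)=\min\{r\ge1:\tau_2(r)\le s\}$. Then $\omega(s)\le2s\,r(s)$, and Tonelli's theorem gives
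$$\int_0^1\frac{ds}{s\,r(s)}=\int_1^\infty\log^+\frac1{\tau_2(r)}\,\frac{dr}{r^2}.$$
By Hölder's inequality, $\tau_2\le C\tau^c$ for some $c>0$. So (B) makes this integral diverge.

(c) Let $\rho\in\mathcal P_2(\Omega)$, let $\pi$ be an optimal plan from $\mu_t$ to $\rho$, and put $\delta=d_W(\mu_t,\rho)$. By (10), its analogue for $V$, and symmetrization,
$$\mathcal E(\rho)-\mathcal E(\mu_t)\ge-\int\langle F[\mu_t](x),y-x\rangle\,d\pi-\tfrac\ell2\delta^2.$$
Write $F[\mu_t]=v_t+n$. For every $m>0$, (2) gives
$$\int\langle n(x),y-x\rangle\,d\pi\le\frac m{2\eta}\delta^2+\|n1_{\{|n|>m\}}\|_{L^2(\mu_t)}\,\delta .$$
Taking $m=\delta^{-1/2}$, we obtain
$$\mathcal E(\rho)-\mathcal E(\mu_t)\ge-\int\langle v_t(x),y-x\rangle\,d\pi-o(\delta).$$
This is the statement $-v_t\in\partial\mathcal E(\mu_t)$. Taking $\rho=\mu_{t+h}$ and using (3) gives $\|v_t\|^2\le\|v_t\|\,|\mu'|(t)$ for a.e. $t$. The lift gives $|\mu'|(t)\le\|v_t\|$, so equality holds. ∎

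## 5. Non-uniqueness

Now $\Omega=\Omega_*$, $V=0$ and $W=|\cdot|^2/2$. We write points as $z=(x,y)$. The force is $F[\mu_t](z)=b(t)-z$, where $b=(b_1,h)$ is the barycentre of $\mu_t$.

The mechanism is as follows. A particle on the axis at distance $r$ is pressed against a disc with force of order $r$. If $h>0$, it slides off upwards within a time of order $r^{-1}\log(r/h)$. This raises $h$, which dislodges particles nearer the origin. When (B) fails, these times are summable over dyadic scales, so a cascade can start from infinity.

Let $(p_k)_{k\in\mathbb Z}$ be a probability vector. Put $q_j=\sum_{|k|\ge2^j}p_k$ and assume
$$\sum_kk^2p_k<\infty,\qquad\sum_{j\ge0}2^{-j}\log\frac1{q_j}<\infty. \tag{12}$$
For numbers $\varepsilon_k\in(0,\frac1{10}]$, define
$$Q_k=\big([4k-1,4k+1]\times\{0\}\big)\cup\big([4k-\tfrac12,4k+\tfrac12]\times[-\varepsilon_k,\varepsilon_k]\big)\subset\Omega_* .$$

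**Proposition 8.** *Assume (12). There are $T>0$, numbers $\varepsilon_k$, and a function $g:[0,T]\to[0,\infty)$, positive on $(0,T]$, with the following property. Suppose $\mu_0(Q_k)=p_k$ for all $k$ and $\int y\,d\mu_0=0$. Then for every $\gamma\in(0,\frac12]$, every solution starting from*
$$\mu_0^\gamma=(1-\gamma)\mu_0+\gamma\,\delta_{(0,1)}$$
*satisfies $h\ge g$ on $[0,T]$.*

The lower bound does not depend on $\gamma$.

*Proof.* **Step 0: constants.** The first moment of $\mu_0^\gamma$ is at most $1+4\sum|k|p_k$. By (5), $|b|\le B$ on $[0,1]$, where $B$ depends only on $(p_k)$. Define
$$\beta_j=\frac{q_j}{15},\qquad t_j=\sum_{i\ge j}2^{-i}\Big(1+4\log\frac{2^{i+1}}{\beta_{i+1}}\Big),\qquad s_k=\frac1{4(B+4|k|+2)}.$$
By (12), $t_j$ is finite and decreases to $0$. Choose $j_0$ with $2^{j_0}\ge B+2$ and $T:=t_{j_0}\le1$.

Set $g(0)=0$ and $g(t_j)=\beta_{j+1}/2$ for $j\ge j_0$, and interpolate linearly. Then $g$ is continuous, nondecreasing, and positive on $(0,T]$. Finally, put
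$$\varepsilon_k=\min\Big\{\frac1{10},\ \int_0^{\min\{s_k,T\}}g(t)\,dt\Big\}.$$

Take a solution starting from $\mu_0^\gamma$, with lift $X=(x,y)$. On the circle with centre $c$, the normal cone is $\{-\lambda(X-c):\lambda\ge0\}$. Thus
$$\dot X=b-X+\Lambda(X-c),$$
where $\Lambda=|n^X|\ge0$ vanishes off the circles and $c$ is the centre of the circle being touched. By (5), $\Lambda$ is bounded along each path. All centres lie on the axis, so
$$\dot y=h+(\Lambda-1)y,\qquad \dot h=\mathbb E[\Lambda y]. \tag{13}$$
Let
$$T^*=\max\{t\le T:\ h\ge g\text{ on }[0,t]\}.$$
Since $h(0)=\gamma>g(0)$, we have $T^*>0$. We must show that $T^*=T$.

**Step 1: monotonicity on $[0,T^*]$.** Here $h\ge0$. By (13), once $y$ is nonnegative it stays nonnegative.

A path with $y(0)<0$ starts in the rectangular part of some $Q_k$, at distance at least $1/2$ from every disc. While it stays within $1/2$ of its starting point, its speed is at most $B+4|k|+2$. So it touches no disc up to time $s_k$. If $s_k\le T^*$, then
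$$e^{s_k}y(s_k)=y(0)+\int_0^{s_k}e^th\,dt\ge-\varepsilon_k+\int_0^{s_k}g\,dt\ge0 .$$
Hence $\Lambda y\ge0$ on $[0,T^*]$ along almost every path. Using (13), we conclude that on $[0,T^*]$:

1. $h$ is nondecreasing;
2. $e^ty(t)$ is nondecreasing, and in particular $y\ge-\frac1{10}$;
3. a path starting in $Q_k$ has $y(t)\ge0$ for $t\ge s_k$.

**Step 2: distant paths slide off.** Suppose $j\ge j_0$, $t_j\le T^*$ and $h(t_{j+1})\ge\beta_{j+1}$. We claim that almost every path starting in a set $Q_k$ with $|k|\ge2^j$ reaches height $1/2$ by time $t_j$.

We treat $k>0$; the other case is its mirror image. Suppose that $y<1/2$ on $[0,t_j]$. Then $|y|<1/2$ there, so the first coordinate stays more than $1/2$ away from that of every centre. With $a=4k-2$ and $\xi=x-a$, continuity gives
$$\tfrac12<\xi<\tfrac72\qquad\text{on }[0,t_j].$$
The path can touch only the circles centred at $(a,0)$ and $(a+4,0)$.

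On the second circle, the unit vector $e=X-(a+4,0)$ has first coordinate less than $-1/2$. Therefore
$$\langle b-X,e\rangle\ge-B+\tfrac12(4k+2)-1=2k-B>0.$$
The force points into $\Omega_*$ there, so $\Lambda=0$. Only the first circle exerts a reaction, and
$$\dot\xi=-(a-b_1)+(\Lambda-1)\xi .$$
Combining this with (13), the reaction cancels in the equation for the slope $w=y/\xi$:
$$\dot w=\frac{h+(a-b_1)w}{\xi}.$$

Put $t'=t_{j+1}+2^{-j}$, and note that $t'\ge s_k$. On $[t',t_j]$, Step 1 gives $w\ge0$ and $h\ge\beta_{j+1}$. Also $a-b_1\ge4k-2-B\ge2^j$. Hence $\dot w\ge\frac14(\beta_{j+1}+2^jw)$ on this interval, and
$$\beta_{j+1}+2^jw(t_j)\ge\beta_{j+1}\exp\Big(\frac{2^j(t_j-t')}4\Big)=2^{j+1}.$$
This is impossible, because $w<1$ and $\beta_{j+1}<1$. The claim follows.

**Step 3: the barycentre rises.** Keep the hypotheses of Step 2. By Step 1, the quantity $e^{t_j}y(t_j)-y(0)$ is nonnegative along almost every path. For the paths in Step 2 it is at least $\frac12-\frac1{10}=\frac25$. Those paths have probability $(1-\gamma)q_j\ge q_j/2$. Taking expectations,
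$$e^{t_j}h(t_j)\ge\gamma+q_j/5 .$$
Since $t_j\le1$, we obtain $h(t_j)\ge q_j/15=\beta_j$.

**Step 4: conclusion.** For all large $j$ we have $t_j\le T^*$ and $h(t_j)\ge\gamma\ge\beta_j$. By Steps 2 and 3 and downward induction, $h(t_j)\ge\beta_j$ for every $j\ge j_0$ with $t_j\le T^*$.

Choose $j\ge j_0$ with $t_{j+1}<T^*\le t_j$. Then
$$h(T^*)\ge h(t_{j+1})\ge\beta_{j+1}=2g(t_j)>g(T^*).$$
By continuity, this forces $T^*=T$. ∎

**Proof of Theorem 3.** Let $\mu_0$ be as in Proposition 8. As $\gamma\to0$, we have $\mu^\gamma_0\to\mu_0$ in $d_W$. By Theorem 1, a sequence of the corresponding solutions converges to a solution starting from $\mu_0$. This limit satisfies $h\ge g>0$ on $(0,T]$.

The reflection of $\mu_0$ in the horizontal axis satisfies the same hypotheses. Applying the argument to it and reflecting back gives a solution from $\mu_0$ with $h\le-g$. So every such $\mu_0$ has at least two solutions.

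(a) If (B) holds, apply Theorem 2. If it fails, put $p_k=\mu_0([4k-1,4k+1]\times\{0\})$. Then $q_j\ge\tau(2^{j+2})$, so (12) holds, and $\mu_0$ satisfies the hypotheses of Proposition 8.

(b) For $j\ge0$ set
$$p_{2^j}=p_{-2^j}=2^{-j-2}\,e^{-2^{j/2}}\,\theta(2^{j+3}).$$
Give the remaining mass to $p_0$, and set all other $p_k$ to zero. Since $q_j\ge p_{2^j}$, the assumption on $\theta$ gives (12).

Any measure with $\mu_0(Q_k)=p_k$ for all $k$ has all moments finite. Since $Q_0$ lies in the closed unit disc, it also satisfies, for $r\ge1$,
$$\tau(r)\le\sum_{j\ge0:\ 2^{j+3}>r}2^{-j-1}\theta(2^{j+3})\le\theta(r).$$
In the rectangle of each $Q_k$, place a smooth nonnegative bump of mass $p_k$ that is even in $y$. The sum is locally finite, so it is a $C^\infty$ density, and Proposition 8 applies.

(c) Use the weights from (b). Place mass $p_0$ at the origin and, for $k\ge1$, mass $p_k$ at each of the points $(\pm(4k-1),0)$. The barycentre is $0$, and the force $-z$ lies in $N(z)$ at every atom. So $\mu_0$ is stationary.

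For any $s\ge0$, remain at $\mu_0$ until time $s$ and then follow the solution with $h>0$ constructed above. These solutions are distinct for distinct $s$.

For the final assertion, fix $\gamma$ and approximate $\mu_0^\gamma$ in $d_W$ by finitely supported measures. By Theorem 1 and Proposition 8, their solutions satisfy $\liminf h(T)\ge g(T)$. Letting $\gamma\to0$, we can choose finitely supported data converging to $\mu_0$ whose solutions have $h(T)\ge g(T)/2$. Reflection gives another such sequence with $h(T)\le-g(T)/2$. Alternating the two sequences gives convergent data whose solutions do not converge. ∎

The planar solutions remain solutions on $\Omega_*\times\mathbb R^{d-2}$. Hence (B) is the sharp tail condition in every dimension $d\ge2$.
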